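\documentclass[amsmath,amssymb,aps,pre,10pt,onecolumn]{revtex4-1}
\begin{document}

\title{Three-component Bose-Einstein condensates and nonwetting gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Phase diagrams computed in Gross-Pitaevskii (GP) theory for three segregated
Bose-Einstein condensates have suggested an analogue of critical-point wetting:
as two of the condensates approach miscibility, one of them spreads along the
interface with the remaining condensate. Here we prove that this rule fails. The
theory has nonwetting gaps, in which the dihedral angles stay finite up to the
miscibility threshold. We derive a necessary and sufficient criterion for a gap,
together with a formula for the limiting angles. At weak segregation a gap opens
if and only if the two nearly miscible condensates have different healing lengths.
This includes the healing length ratios for which its absence was reported. At
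strong segregation the gap can extend over a factor of four in the excess
coupling. At an exactly known intermediate coupling it closes. No approximation
to the GP functional and no numerical solution is used.
\end{abstract}

\maketitle

\section{Introduction}

Mixtures of ultracold gases allow interfacial physics to be studied in a setting
where the free-energy functional is known and its couplings are tunable
\cite{Pita,Chin}. When two Bose-Einstein condensates (BEC) repel each other
strongly enough they segregate, and the tension of their interface can be
calculated in Gross-Pitaevskii (GP) theory \cite{Ao,Bar,VS,Istatic}. With three
components one can ask whether the phases meet at a contact line, or whether one
of them wets the interface of the other two.

A guiding principle for this question is Cahn's {\it critical-point wetting}
\cite{Cahn}. When the tension between two phases is sent to zero, one of them is
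expected to wet the interface with the third phase before the tension vanishes.
Indekeu and Koga found a classical density-functional model that violates this
principle in part of its phase diagram, a {\it nonwetting gap} \cite{IK}. Parry
and Rasc\'on confirmed the gap by exact solution \cite{PR}. In a lattice model of
ternary fluids, on the other hand, no violation was found \cite{LE}.

For BEC, wetting was first predicted at an optical wall \cite{IVS}. Jimbo and Saito
showed that a third condensate can act as a surfactant \cite{JS}, and Indekeu, Thu
and Berx obtained wetting phase diagrams for three components without a wall
\cite{ITB}. In their weak-segregation diagrams, at coupling $K_{12}=1.1$, the
wetting phase boundaries run into the axis $K_{23}=1$ at the {\it neutral point},
where the 1-2 and 1-3 tensions are equal. They found this for equal healing
lengths and also for $\xi_2=2\xi_1=2\xi_3$, and concluded that the analogue of
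critical-point wetting holds in both cases. Subsequent work has provided exact
nucleation lines and further phase boundaries, for $K_{13}=K_{23}$ or for
$K_{12}\to\infty$ \cite{BTI,Thu}. To our knowledge no nonwetting gap has been
reported in GP theory.

We show that such gaps exist, and that at weak segregation they are generic. The
mechanism is the following. Condensates 2 and 3 become miscible at $K_{23}=1$. If
their healing lengths differ, condensate 1 may prefer contact with a {\it mixture}
of 2 and 3 to contact with either pure phase. The 1-2 and 1-3 interfaces then
carry the same mixed skin. The difference of their tensions vanishes as fast as the
2-3 tension, and Cahn's argument does not apply.

The paper is organized as follows. Section II defines the tensions and the gap.
Section III derives the criterion for a gap and the limiting dihedral angles.
Section IV contains the main result, which settles the existence of a gap at weak
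segregation for all healing lengths. Sections V and VI treat strong and
intermediate segregation. Section VII discusses the range of validity, and
Section VIII concludes.

\section{GP theory, interfacial tensions and nonwetting gaps}

We consider three condensates at $T=0$ and at three-phase coexistence, with common
pressure $P$, healing lengths $\xi_i$ and relative couplings
$K_{ij}=G_{ij}/\sqrt{G_{ii}G_{jj}}$, as in \cite{ITB}. The wave functions
$\psi_i\ge0$ are normalized to their bulk values. We write
\begin{equation}
\kappa_{ij}=K_{ij}-1,\qquad \epsilon=\kappa_{23},\qquad
\lambda=\psi_1^2+\psi_2^2+\psi_3^2-1,
\end{equation}
and assume $\kappa_{12},\kappa_{13}>0$ and $\epsilon\ge0$. In units of $2P$, the
excess grand potential per unit area of a planar profile $\psi(x)$ is
\begin{equation}
\label{E}
E_\epsilon[\psi]=\int dx\,\Big\{\sum_i\xi_i^2\psi_i'^2+W_\epsilon(\psi)\Big\},
\qquad
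W_\epsilon=\frac{\lambda^2}{2}+\sum_{i<j}\kappa_{ij}\psi_i^2\psi_j^2 .
\end{equation}
The pure phases are the unit vectors $e_1,e_2,e_3$. Minimizers solve the GP
equations $\xi_i^2\psi_i''=(\lambda+\sum_{j\ne i}\kappa_{ij}\psi_j^2)\psi_i$, with
first integral $\sum_i\xi_i^2\psi_i'^2=W_\epsilon$.

Lengths in the space of wave functions are measured with
$|d\psi|^2=\sum_i\xi_i^2d\psi_i^2$. By the inequality of arithmetic and geometric
means, which is saturated by a suitable parametrization, the least energy needed to
connect two points $u$ and $u'$ is the distance
\begin{equation}
d_\epsilon(u,u')=\inf\int_u^{u'}2\sqrt{W_\epsilon}\,|d\psi| .
\end{equation}
This metric formulation is standard \cite{MS}. The equilibrium tensions are
$\sigma_{ij}=d_\epsilon(e_i,e_j)$, so $\sigma_{12}$ is the $\gamma_{12(3)}$ of
\cite{ITB}. We reserve $\gamma_{ij}\ge\sigma_{ij}$ for the tension of the {\it bare}
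interface, in which the third component is absent. The tensions $\gamma_{12}$ and
$\gamma_{13}$ do not depend on $\epsilon$, and $\gamma_{1j}$ is continuous and
strictly increasing in $\kappa_{1j}$.

The dihedral angle occupied by phase 3 follows from the force balance \cite{RW},
\begin{equation}
\label{angle}
\cos\hat3=\frac{\sigma_{12}^2-\sigma_{13}^2-\sigma_{23}^2}{2\sigma_{13}\sigma_{23}} .
\end{equation}
If $0<\hat3<\pi$, all three triangle inequalities among the $\sigma_{ij}$ are strict
and no interface is wet. In particular Antonov's rule
$\sigma_{12}=\gamma_{13}+\gamma_{23}$ then fails, as does its analogue for the 1-3
interface.

We call $(K_{12},K_{13})$ a {\bf gap point} if $\hat3$ is bounded away from $0$ and
$\pi$ for all couplings with $K_{23}>1$ in some neighborhood of
$(K_{12},K_{13},1)$. Gap points form an open set, the {\bf nonwetting gap}. No
wetting phase boundary can end at a gap point.

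At $\epsilon=0$ the potential vanishes at $e_1$ and on the whole arc
\begin{equation}
\Gamma=\{e(n)=(0,\sqrt{1-n},\sqrt n\,):\ 0\le n\le1\},
\end{equation}
which joins $e_2=e(0)$ to $e_3=e(1)$. The central quantity of this paper is the
tension between condensate 1 and the most favorable mixture,
\begin{equation}
\sigma_*=d_0(e_1,\Gamma)\le\min(\gamma_{12},\gamma_{13}).
\end{equation}

One family of exact solutions will be needed. Put $\ell=\sqrt2\,\xi_1$ and
$p_j=2\xi_1^2/\xi_j^2$, and let $\gamma_w=2\ell/3$ be the tension of condensate 1 at
a hard wall. For any profile from $e_1$ to $\Gamma$, completing squares gives
\begin{equation}
\label{BPS}
E_0=\gamma_w+\int dx\,\Big\{\frac{(\ell\psi_1'-\lambda)^2}{2}
+\sum_{j=2,3}\Big[\xi_j^2\Big(\psi_j'-\frac{\ell\psi_1\psi_j}{\xi_j^2}\Big)^2
+(\kappa_{1j}-p_j)\psi_1^2\psi_j^2\Big]\Big\}.
\end{equation}
Indeed, the cross terms add up to
$-\ell\,[\psi_1^3/3-\psi_1+\psi_1(\psi_2^2+\psi_3^2)]'$. This is Bogomolny's
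decomposition \cite{Bog}, with a cubic superpotential familiar from field theory
\cite{BSR,SV}. In the variable $X<0$ defined by $dX/dx=2\psi_1/\ell$, the conditions
for the squares to vanish are linear in the densities. Their solutions are
\begin{equation}
\label{family}
\psi_j^2=w_je^{p_jX},\qquad
\psi_1^2=\sum_{j=2,3}w_j\int_X^0e^{X-X'}\big(1-e^{p_jX'}\big)\,dX',
\qquad (w_2,w_3)=(1-n,n).
\end{equation}
Taking $n=0$ or $1$ shows that $\gamma_{1j}=\gamma_w$ at $\kappa_{1j}=p_j$, with a
minimizer that is unique up to translation, and that $\gamma_{1j}<\gamma_w$ for
$\kappa_{1j}<p_j$. The solutions of \cite{Malomed} and \cite{Istatic} are the cases
$p_j=2$ and $p_j=1/2$.

\section{The criterion for a gap and the limiting angles}

Let ${\cal N}$ be the set of compositions $n$ such that $e(n)$ is the end point of a
profile from $e_1$ with $E_0=\sigma_*$. Define
\begin{equation}
D(n)=\int_0^n\sqrt{\xi_2^2n'+\xi_3^2(1-n')}\;dn',\qquad
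J_{ij}=\frac23\,\frac{\xi_i^2+\xi_i\xi_j+\xi_j^2}{\xi_i+\xi_j},
\end{equation}
so that $D(1)=J_{23}$.

\medskip\noindent{\bf Result 1.} {\it For arbitrary healing lengths,
$(K_{12},K_{13})$ is a gap point if and only if}
\begin{equation}
\label{criterion}
\sigma_*<\min(\gamma_{12},\gamma_{13}).
\end{equation}
{\it Moreover, every limit point of $\cos\hat3$ for $K_{23}\downarrow1$ lies between
two values of $2D(n)/D(1)-1$ with $n\in{\cal N}$. If ${\cal N}=\{n_*\}$, then}
\begin{equation}
\label{limit}
\cos\hat3\;\to\;2\,\frac{D(n_*)}{D(1)}-1 .
\end{equation}

The derivation takes five steps. Let $\rho(\psi)$ be the distance from $\psi$ to
$\Gamma$ in the norm $|d\psi|$. Near $\Gamma$, both $W_0$ and $d_0(\psi,\Gamma)$ are
bounded above and below by multiples of $\rho^2$. Away from $\Gamma$ and $e_1$, $W_0$
is bounded below by a positive constant. Constants $C$ are independent of
$\epsilon$ and locally uniform in $K_{12}$ and $K_{13}$.

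{\it (i) The cost of moving along the arc.} Suppose $u\to e(n)$ and $u'\to e(n')$ as
$\epsilon\to0$, with $\rho(u),\rho(u')=o(\epsilon^{1/4})$. Then
\begin{equation}
\label{arc}
d_\epsilon(u,u')=\sqrt\epsilon\,\big(|D(n)-D(n')|+o(1)\big).
\end{equation}
For the upper bound, join each point to $\Gamma$ by a straight segment, at a cost
$C\rho(\rho+\sqrt\epsilon)$, and follow $\Gamma$. There
$2\sqrt{W_\epsilon}\,|d\psi|=2\sqrt\epsilon\,\psi_2\psi_3|d\psi|=\sqrt\epsilon\,|dD|$.

For the lower bound, note that a curve of cost $O(\sqrt\epsilon)$ starting at $u$
stays in a shrinking neighborhood of $\Gamma$. In this neighborhood the
nearest-point projection onto $\Gamma$ has Lipschitz constant $1+o(1)$. Fix $\eta>0$.
Let $D_\eta$ be the integral along $\Gamma$ of $\max(2\psi_2\psi_3-\eta,0)|d\psi|$,
extended off $\Gamma$ by the projection. For small $\epsilon$ one has
$|\nabla D_\eta|\le2\psi_2\psi_3\le2\sqrt{W_\epsilon/\epsilon}$ along the curve. Its
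cost is therefore at least $\sqrt\epsilon\,|D_\eta(u)-D_\eta(u')|$, and $\eta\to0$
gives \eqref{arc}.

In particular $\sigma_{23}=\sqrt\epsilon\,(D(1)+o(1))$. Applied to two components,
the same argument yields the known weak-segregation tension \cite{Ao,Bar,VS},
\begin{equation}
\label{weakgamma}
\gamma_{ij}=\sqrt{\kappa_{ij}}\,\big(J_{ij}+o(1)\big)\qquad(\kappa_{ij}\to0).
\end{equation}

{\it (ii) The composition does not drift on approaching the arc.} Consider a profile
whose energy on $(x,\infty)$ is at most $C(\rho^2+\delta)$ whenever
$\rho=\rho(\psi(x))$ is small, with $\delta\geq0$ small. Between a point with $\rho=r$
and the next point with $\rho=r/2$ one has $\sqrt{W_\epsilon}\ge r/C$, since the
remaining energy is too small for a return to the vicinity of $e_1$. The length of
this stretch is thus at most $C(r^2+\delta)/r$. Summing over successive halvings,
\begin{equation}
\label{drift}
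\mbox{length travelled from $\rho=r$ until first $\rho=r'$}\;\le\;C(r+\delta/r').
\end{equation}
A minimizer for $\sigma_*$ satisfies the hypothesis with $\delta=0$, so it does
converge to a point $e(n)$.

{\it (iii) Compactness.} Take a sequence of couplings converging to
$(K_{12},K_{13},1)$. For $j=2$ or $3$, take profiles $\psi^{(k)}$ from $e_1$ to $e_j$
with energy at most $\sigma_{1j}+\epsilon$. Comparison with a fixed curve from $e_1$
to $\Gamma$, continued along $\Gamma$, shows that they form a minimizing sequence
for $\sigma_*$. Translate them so that $\psi_1^{(k)}(0)=1/2$.

A subsequence converges locally uniformly to a profile $\psi$ with
$E_0[\psi]\le\sigma_*$. At each end, $\psi$ approaches $e_1$ or $\Gamma$. It cannot
approach $\Gamma$ at $-\infty$, or $e_1$ at $+\infty$, because the energy of
$\psi^{(k)}$ would then exceed $\sigma_*$ by a fixed amount. Hence $\psi$ is a
minimizer, and it ends at some $e(n)$ with $n\in{\cal N}$. It does not touch $\Gamma$
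at finite $x$, since the first integral would then force it to be constant.

The energy of $\psi^{(k)}$ on $(x,\infty)$ is at most
$d_\epsilon(\psi^{(k)}(x),e_j)+\epsilon\le C(\rho^2+\sqrt\epsilon)$. So \eqref{drift}
holds with $\delta=\sqrt\epsilon$. Let $u_k$ be the first point of $\psi^{(k)}$ with
$x>0$ and $\rho=\epsilon^{1/3}$. For fixed large $x_0$ and large $k$,
\begin{equation}
|u_k-\psi^{(k)}(x_0)|\le C\big[\rho(\psi^{(k)}(x_0))+\epsilon^{1/6}\big].
\end{equation}
Letting first $k\to\infty$ and then $x_0\to\infty$ gives $u_k\to e(n)$.

{\it (iv) The angle.} For $j=3$ we have
\begin{equation}
\sigma_{13}+\epsilon\ge d_\epsilon(e_1,u_k)+d_\epsilon(u_k,e_3),\qquad
\sigma_{12}\le d_\epsilon(e_1,u_k)+d_\epsilon(u_k,e_2).
\end{equation}
Subtracting, and using \eqref{arc}, gives an upper bound on
$\sigma_{12}-\sigma_{13}$. The choice $j=2$ gives a lower bound in the same way, with
some $n'\in{\cal N}$. Along a subsequence,
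\begin{equation}
2D(n')-D(1)-o(1)\le\frac{\sigma_{12}-\sigma_{13}}{\sqrt\epsilon}\le2D(n)-D(1)+o(1).
\end{equation}
By \eqref{angle}, $\cos\hat3=(\sigma_{12}-\sigma_{13})/\sigma_{23}+o(1)$. This proves
the statement on the limit points, also when $K_{12}$ and $K_{13}$ vary along the
sequence.

{\it (v) The criterion.} Along a minimizer for $\sigma_*$, the energy on $(x,\infty)$
equals $d_0(\psi(x),\Gamma)$, and its derivative is $-2W_0$. Both are comparable in
magnitude to $\rho^2$, so $\rho$ decays exponentially. The same is then true of
$U=(\lambda+\kappa_{13}\psi_1^2)/\xi_3^2$. If the minimizer ends at $n=0$, the equation
$\psi_3''=U\psi_3$ gives
\begin{equation}
\psi_3(x)=\int_x^\infty(x'-x)\,U(x')\,\psi_3(x')\,dx' .
\end{equation}
The right-hand side is a contraction for large $x$. Hence $\psi_3\equiv0$ and
$\sigma_*=\gamma_{12}$. Likewise $1\in{\cal N}$ implies $\sigma_*=\gamma_{13}$. Under
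\eqref{criterion} we therefore have ${\cal N}\subset(0,1)$. By step (iv), no sequence
of couplings approaching $(K_{12},K_{13},1)$ has $\cos\hat3\to\pm1$, so this is a gap
point.

Conversely, suppose $\sigma_*=\gamma_{13}$. Raise $K_{12}$ by an arbitrarily small
amount. This leaves $\sigma_*$ unchanged, and every minimizer must now have
$\int\psi_1^2\psi_2^2\,dx=0$. As $\psi_1>0$, this means $\psi_2\equiv0$. Thus
${\cal N}=\{1\}$ and $\hat3\to0$ for $\epsilon\to0$, so the original couplings were not
a gap point. The case $\sigma_*=\gamma_{12}$ is symmetric. This completes the
derivation.

\section{Nonwetting gap for weak segregation: $K_{ij}\gtrsim1$}

\noindent{\bf Result 2.} {\it Let $\xi_1$ be arbitrary.}

\noindent{\it (a) If $\xi_2=\xi_3$, there is no gap point at any coupling.}

\noindent{\it (b) If $\xi_2\ne\xi_3$, there are $\kappa_0>0$ and an open interval $I$
containing $(J_{12}/J_{13})^2$ such that all couplings with $0<\kappa_{12}<\kappa_0$
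and $\kappa_{13}/\kappa_{12}\in I$ are gap points. For every such $\kappa_{12}$ the
neutral point $\gamma_{12}=\gamma_{13}$ lies inside the gap.}
\medskip

Part (a) is immediate. For $\xi_2=\xi_3$, replace $\psi_2$ and $\psi_3$ by a single
component $\sqrt{\psi_2^2+\psi_3^2}$ with the smaller of the two couplings. This does
not raise $E_0$, so $\sigma_*=\min(\gamma_{12},\gamma_{13})$.

For part (b), take $\xi_2$ as the unit of length and put
\begin{equation}
a=\xi_1/\xi_2,\qquad c=\xi_3/\xi_2,\qquad b=\kappa_{13}/\kappa_{12},\qquad
A=a^2+ac+c^2 .
\end{equation}
We use trial profiles with $\lambda\equiv0$. After rescaling $x$ their energy is
exactly $E_0=\sqrt{\kappa_{12}}\,\hat E$, where
\begin{equation}
\hat E=\int dx\,\big\{a^2\psi_1'^2+\psi_2'^2+c^2\psi_3'^2
+\psi_1^2(\psi_2^2+b\psi_3^2)\big\}.
\end{equation}
According to \eqref{weakgamma}, the neutral value of $b$ tends for $\kappa_{12}\to0$
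to $\beta^2$, with
\begin{equation}
\beta=\frac{J_{12}}{J_{13}}=\frac{(1+a+a^2)(a+c)}{(1+a)A}.
\end{equation}
It suffices to find one profile from $e_1$ to $\Gamma$ with $\hat E<J_{12}$ at
$b=\beta^2$. The same profile has $\hat E<\min(J_{12},\sqrt b\,J_{13})$, with a uniform
margin, for $b$ near $\beta^2$. Equation \eqref{weakgamma} then gives
\eqref{criterion} for small $\kappa_{12}$.

Start from the bare 1-2 profile $(\sqrt t,v,0)$, defined by
\begin{equation}
v=\sqrt{1-t},\qquad t'=-\frac{2t(1-t)}{s},\qquad s=\sqrt{a^2(1-t)+t}.
\end{equation}
It has $\hat E=\int_0^1s\,dt=J_{12}$, and it satisfies
\begin{equation}
\label{rel}
\tau\equiv\frac{v'}{v}=\frac ts,\qquad s'=\frac{t(s^2-1)}{s^2},\qquad
t(s^2-1)=(1-t)(a^2-s^2).
\end{equation}
Now convert some of component 2 into component 3,
\begin{equation}
\psi=\big(\sqrt t,\;\sqrt{v^2-\alpha^2\phi^2},\;\alpha\phi\big),
\end{equation}
with $\alpha$ small and $\phi/v$ bounded. Then $\hat E=J_{12}+\alpha^2Q+O(\alpha^4)$,
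where
\begin{equation}
\label{Q}
Q=\int dx\,\big\{c^2\phi'^2-2\tau\phi\phi'+\tau^2\phi^2+(b-1)t\phi^2\big\}.
\end{equation}
We make the usual Riccati substitution $c^2\phi'/\phi=\tau+z$. Subtracting the total
derivative $(z\phi^2)'$ from the integrand gives
\begin{equation}
\label{R}
Q=-\int R\,\phi^2dx,\qquad R=z'+\frac{(\tau+z)^2}{c^2}-\tau^2-(b-1)t .
\end{equation}

The decisive observation is that an elementary function $z$ makes $R$ positive for
all $a$ and all $c\neq1$. With $\Pi(s)=(s+a)(s+c)$ and $\Pi_1=\Pi(1)$, choose
\begin{equation}
\label{ansatz}
z=t\,y(s),\qquad y(s)=-g\,\frac{s+a+c}{\Pi(s)},\qquad g=\frac{a^2(1-c^2)}{A}.
\end{equation}
Then $\tau+z=cB\tau$, where
\begin{equation}
B(s)=\frac{1+sy}{c}=\frac1A\Big[a+c+a^2c+\frac{a^3(1-c^2)}{\Pi(s)}\Big],
\qquad B(1)=\beta .
\end{equation}
For $x\to-\infty$ one has $\phi'/\phi\to\beta/c>0$, so $\phi$ vanishes exponentially.
For $x\to+\infty$, $\phi$ tends to a constant and $z\to0$. No boundary terms therefore
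arise in \eqref{R}. If $\phi/v$ is unbounded, we cut $\phi$ off smoothly at large
negative $x$, which changes \eqref{Q} arbitrarily little.

At $b=\beta^2$, and with $y_s=dy/ds$, Eqs.~\eqref{rel} and \eqref{R} give
\begin{equation}
\label{R2}
\frac{s^2R}{t}=t\big[(s^2-1)y_s+B^2-\beta^2\big]-(1-t)\big[2sy+(\beta^2-1)a^2\big].
\end{equation}
The ingredients are
\begin{equation}
\begin{aligned}
y_s&=g\,\frac{(s+a+c)^2-ac}{\Pi^2},&
B-\beta&=-ga\,\frac{(s-1)(s+1+a+c)}{\Pi\,\Pi_1},\\
sy&=-g\Big(1-\frac{ac}{\Pi}\Big),&
(\beta-1)a^2&=g\,\frac{\Pi_1-1}{\Pi_1}.
\end{aligned}
\end{equation}
Inserting them, and using the last relation in \eqref{rel}, one finds
$R=g\,t(1-t)S(s)/s^2$ with
\begin{equation}
\label{S}
S=(a^2-s^2)\Big[\frac{(s+a+c)^2-ac}{\Pi^2}
-\frac{a(s+1+a+c)(B+\beta)}{(s+1)\Pi\,\Pi_1}\Big]
+2-\frac{2ac}{\Pi}-\frac{(\beta+1)(\Pi_1-1)}{\Pi_1}.
\end{equation}
This rational function factorizes:
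\begin{equation}
\label{factor}
S=\frac{a(1-c)\,s^2\,q(s)}{A\,\Pi_1\,(s+1)(s+a)(s+c)^2},
\end{equation}
\begin{equation}
q(s)=2as(1+a+s)+c\big[(1+a)s^2+(1+6a+a^2)s+a(1+a)\big]+2c^2(a+s+as).
\end{equation}

To verify \eqref{factor}, note from \eqref{S} that $(s+1)(s+a)(s+c)^2S$ is a
polynomial of degree at most four. Five conditions therefore determine it. Two are
supplied by $s=0$. We have
\begin{equation}
g(s^2-1)S=(a^2-s^2)\big[(s^2-1)y_s+B^2-\beta^2\big]
-(s^2-1)\big[2sy+(\beta^2-1)a^2\big].
\end{equation}
At $s=0$ the right-hand side equals $a^2(B^2-1-y_s)$, and its derivative equals
$a^2(2BB_s-y_{ss})+2y$. Both vanish, because at $s=0$
\begin{equation}
B=\frac1c,\quad B_s=\frac yc,\quad y=-\frac{g(a+c)}{ac},\quad
y_s=\frac{1-c^2}{c^2},\quad y_{ss}=-\frac{2g(a+c)(a^2+c^2)}{a^3c^3}.
\end{equation}
So $S$ has a double zero there. The other three conditions are the values
\begin{equation}
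\begin{aligned}
S(1)&=\frac{a(1-c)\,[(1+2a)c+a(2+a)]}{A\,\Pi_1^2},\\
S(a)&=\frac{a^3(1-c)\,[(2+a)c+1+2a]}{A\,\Pi_1(1+a)(a+c)},\\
S(\infty)&=\frac{a(1-c)\,[2a+(1+a)c]}{A\,\Pi_1},
\end{aligned}
\end{equation}
on which \eqref{S} and \eqref{factor} agree. This proves \eqref{factor} for $a\ne1$,
and for $a=1$ by continuity.

Collecting factors, we arrive at
\begin{equation}
\label{positive}
R=\frac{a^3(1-c)^2\;t(1-t)\,q(s)}{(1+a)A^2\,(s+1)(s+a)(s+c)^2}.
\end{equation}
All coefficients of $q$ are positive. Hence $R>0$ and $Q<0$ whenever $c\ne1$, and
Result 2 is proved. The sign does not depend on whether $c>1$ or $c<1$. In the
weak-segregation limit, {\it both} bare interfaces are therefore unstable at the
neutral point, each against nucleation of the missing component.

For $a=1$ an explicit part of the gap is easily located. Then $s\equiv1$, and we may
take $y=cB-1$ with the constant $B=\sqrt{c^2+3}-c$. Equation \eqref{R} reduces to
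$R=(B^2-b)t$, so the bare 1-2 interface is unstable for $\sqrt b<\sqrt{c^2+3}-c$.

Consider the asymmetric mixture of \cite{ITB}, $\xi_2=2\xi_1=2\xi_3$. Exchanging the
labels 2 and 3, we find that the bare 1-3 interface is unstable for
$\kappa_{12}/\kappa_{13}<(\sqrt7-2)^2$. It is the cheaper of the two bare interfaces up
to $\kappa_{13}/\kappa_{12}=(14/9)^2$. Every ratio in the range
\begin{equation}
\frac{11+4\sqrt7}{9}\approx2.398\;<\;\frac{K_{13}-1}{K_{12}-1}\;\le\;
\frac{196}{81}\approx2.420
\end{equation}
thus lies in the gap once $K_{12}$ is close enough to unity. This window spans only
about 1\% of $K_{13}-1$, which may explain why the gap has gone unnoticed.

\section{Nonwetting gap for strong segregation of components 1 and 2}

The gap is not always narrow.

\medskip\noindent{\bf Result 3.} {\it Fix $\xi_1$, $\xi_3$ and $K_{13}$ with}
\begin{equation}
\label{wide}
\frac{\xi_1^2}{2\xi_3^2}<K_{13}-1<\frac{2\xi_1^2}{\xi_3^2}.
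\end{equation}
{\it For every sufficiently large $K_{12}$, the pair $(K_{12},K_{13})$ is a gap point
for all sufficiently small $\xi_2$ (depending on $K_{12}$).}
\medskip

We first show that $\gamma_{13}<\gamma_{12}$. The upper inequality in \eqref{wide} reads
$\kappa_{13}<p_3$, so $\gamma_{13}<\gamma_w$. To bound $\gamma_{12}$, drop the gradient
term of $\psi_2$ and minimize $W_0$ over $\psi_2$ pointwise. This gives
$\gamma_{12}\ge\ell\,G(K_{12})$ for all $\xi_2$, with
\begin{equation}
G(K)=\int_0^1\sqrt{(1-u^2)^2-\max(1-Ku^2,0)^2}\;du
=\frac{2\big[(\sqrt K-1)^2+\sqrt{2(K-1)}\big]}{3(K+1)} .
\end{equation}
The bound is the tension at $\xi_2=0$, calculated in \cite{BTI}. Since
$G(\infty)=2/3$, it tends to $\gamma_w$, and $\gamma_{13}<\gamma_{12}$ for large
$K_{12}$.

It remains to show that the bare 1-3 interface is unstable. A minimizer for
$\gamma_{13}$ exists by the compactness argument of Section III (see also
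\cite{Alama}), and truncation shows that $\psi_3\le1$. Adding $\psi_2=\alpha\phi$, with
$\phi$ of compact support, changes $E_0$ by
\begin{equation}
\label{second}
\alpha^2\int dx\,\big\{\xi_2^2\phi'^2+(\lambda+\kappa_{12}\psi_1^2)\phi^2\big\}
+O(\alpha^4).
\end{equation}
The deficit $h=1-\psi_3$ obeys
$\xi_3^2h''=\psi_3(1-\psi_3^2)-K_{13}\psi_1^2\psi_3\le2h$. By the maximum principle,
$h$ decays no faster than $e^{-\sqrt2x/\xi_3}$. On the other hand
$\xi_1^2\psi_1''=(\kappa_{13}+o(1))\psi_1$ for $x\to\infty$, so $\psi_1^2$ decays with
rate $2\sqrt{\kappa_{13}}/\xi_1$. The lower inequality in \eqref{wide} says that this
second rate is the larger one. Consequently
\begin{equation}
\lambda+\kappa_{12}\psi_1^2=K_{12}\psi_1^2-h(1+\psi_3)<0
\end{equation}
at large $x$, whatever the value of $K_{12}$. Choose $\phi$ supported in that region.
The coefficient of $\alpha^2$ in \eqref{second} is then negative for small $\xi_2$.
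Thus $\sigma_*<\gamma_{13}<\gamma_{12}$, which proves Result 3.

The same reasoning gives an example in which all parameters are explicit. Take
$\xi_3=\xi_1/2$ and $K_{13}=3/2$. The bare 1-3 interface is \cite{Istatic}
\begin{equation}
\psi_1^2=t,\qquad\psi_3=1-t,\qquad t'=-\frac{t(1-t)}{\sqrt2\,\xi_3},\qquad
\lambda=-t(1-t).
\end{equation}
By \eqref{BPS} with the labels 1 and 3 exchanged, it is a minimizer and
$\gamma_{13}=\ell/3$. Nucleation on this profile is exactly solvable, as was shown in
\cite{BTI} for a different line of couplings. Put $\omega=\xi_2/(\sqrt2\,\xi_3)$ and
$\phi=(1-t)^\nu$, with $\nu>0$ and $\omega^2\nu(\nu+1)=1$. Then
\begin{equation}
-\xi_2^2\phi''+(\lambda+\kappa_{12}t)\phi=(\kappa_{12}-\omega^2\nu^2)\,t\,\phi .
\end{equation}
After a slow cutoff of $\phi$ at large $|x|$, the coefficient of $\alpha^2$ in
\eqref{second} is negative if $\kappa_{12}<\omega^2\nu^2$. We therefore have a gap point
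whenever
\begin{equation}
G(K_{12})>\frac13\qquad\mbox{and}\qquad\kappa_{12}+\omega\sqrt{\kappa_{12}}<1 .
\end{equation}
For $\xi_2=\xi_1/10$ and $K_{12}=1.85$ the left-hand sides are approximately $0.3353$
and $0.980$, so both conditions hold.

\section{Closure of the gap at intermediate segregation}

\noindent{\bf Result 4.} {\it For any healing lengths, the neutral point at}
\begin{equation}
\label{closure}
K_{12}=1+2\xi_1^2/\xi_2^2,\qquad K_{13}=1+2\xi_1^2/\xi_3^2
\end{equation}
{\it is not a gap point. For $\xi_2=2\xi_1=2\xi_3$, where these couplings are $3/2$
and $3$, the neutral point is a gap point for all $K_{12}$ slightly below $3/2$.}
\medskip

The first statement follows from Result 1, because \eqref{BPS} and \eqref{family}
give $\sigma_*=\gamma_{12}=\gamma_{13}=\gamma_w$ at the couplings \eqref{closure}.

For the second statement we have $p_2=1/2$ and $p_3=2$. With $r=e^{X/2}\in(0,1)$, the
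family \eqref{family} becomes
\begin{equation}
\psi_1=(1-r)\sqrt{1+nr(2+r)},\qquad\psi_2^2=(1-n)r,\qquad\psi_3^2=nr^4 .
\end{equation}
Its overlaps $N_j=\int\psi_1^2\psi_j^2\,dx$ are
\begin{equation}
N_2(n)=\ell(1-n)\int_0^1\psi_1\,dr,\qquad N_3(n)=\ell n\int_0^1\psi_1r^3\,dr .
\end{equation}
For the bare interfaces these equal $N_2(0)=\ell/2$ and $N_3(1)=\ell/12$.

Now lower $\kappa_{1j}$ from $p_j$ to $p_j-\delta_j$. As $\delta_j\to0$, the minimizers
for $\gamma_{1j}$ converge, by the compactness argument of Section III, to the unique
minimizer at $\delta_j=0$. Their total energies converge, and each nonnegative term in
\eqref{E} is lower semicontinuous. Each term therefore converges separately, and so
does the overlap. Using either minimizer as a trial profile at the other coupling
gives
\begin{equation}
\gamma_{12}=\gamma_w-\ell\delta_2/2+o(\delta_2),\qquad
\gamma_{13}=\gamma_w-\ell\delta_3/12+o(\delta_3).
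\end{equation}
At the neutral point we may thus write $\delta_2=2\delta$ and
$\delta_3=12\delta+o(\delta)$, with $\gamma_{12}=\gamma_{13}=\gamma_w-\ell\delta+o(\delta)$.
By \eqref{BPS}, the mixed profile of composition $n$ has energy
$\gamma_w-\ell\delta F(n)+o(\delta)$, where
\begin{equation}
F(n)=2(1-n)\int_0^1\psi_1\,dr+12n\int_0^1\psi_1r^3\,dr .
\end{equation}
One has $F(0)=1$ and
\begin{equation}
F'(0)=-1+\int_0^1r(1-r)(2+r)\,dr+12\int_0^1r^3(1-r)\,dr
=-1+\frac5{12}+\frac35=\frac1{60}.
\end{equation}
Hence $F(n)>1$ for a fixed small $n>0$, and \eqref{criterion} holds for all small
$\delta>0$. This proves Result 4.

For the asymmetric mixture of \cite{ITB} the neutral point therefore lies in a gap
near both ends of the interval $1<K_{12}<3/2$, and the gap around it closes exactly
at $K_{12}=3/2$. We conjecture that, for all $\xi_2\neq\xi_3$, the neutral point is a
gap point precisely when $1<K_{12}<1+2\xi_1^2/\xi_2^2$. We have not proved this. In
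particular, our results do not decide the value $K_{12}=1.1$ used in \cite{ITB}.

\section{Validity of the theory and outlook to experiments}

The results are exact statements about the GP functional at $T=0$, for planar
interfaces in a uniform system. Two effects limit how closely an experiment can
approach $K_{23}=1$. First, the width of the 2-3 interface grows as
$(K_{23}-1)^{-1/2}$ and must remain small compared with the trap. Second, corrections
beyond mean-field theory can alter the bulk phases in a narrow window around the
miscibility threshold \cite{Naidon}. Neither effect is included here.

At coexistence $\xi_2/\xi_3=(m_3a_{33}/m_2a_{22})^{1/4}$, where $m_i$ are the atomic
masses and $a_{ii}$ the scattering lengths. The instability \eqref{positive} is
quadratic in $\xi_2-\xi_3$. Hyperfine states with nearly equal scattering lengths are
therefore poor candidates, and different atomic species or a tuned intraspecies
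scattering length are preferable. The gap has two signatures. The dihedral angle
remains finite when $K_{23}$ is lowered, and a mixed layer of 2 and 3 lines the
boundary of condensate 1 on both sides of the contact line. Equation \eqref{limit}
relates the angle to the composition of this layer.

\section{Conclusion and outlook}

The analogue of critical-point wetting is not a general property of three-component
GP theory. A nonwetting gap occurs exactly where condensate 1 has a lower tension
against a mixture of condensates 2 and 3 than against either pure phase. At weak
segregation this happens around the neutral point for all healing lengths with
$\xi_2\ne\xi_3$, so the wetting phase boundaries cannot meet there. For $\xi_2=\xi_3$
it never happens. The phenomenon found in a classical model in \cite{IK,PR} thus has
a counterpart in a functional whose parameters are atomic masses and scattering
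lengths.

Several questions remain. The conjecture of Section VI would give the full range of
$K_{12}$ in which the neutral point lies in a gap. Outside the gap we have
characterized the limiting angles, but have not determined the location or the order
of the wetting transitions at $K_{23}>1$. The way in which these transitions approach
the two edges of the gap deserves a separate study.

\end{document}
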